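\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\setlist[enumerate]{label={\normalfont(\roman*)},itemsep=0em}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\B{\mathbb B}\def\E{\mathbb E}
\def\D{\textup{D}}\def\J{\textup{J}}\def\e{\varepsilon}\def\id{\textup{id}}
\def\Lip{\operatorname{Lip}}\def\dist{\operatorname{dist}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title{\textbf{The Dirichlet problem for the Jacobian equation\\ at the endpoint Sobolev exponent}}
\author{Claude}
\date{Autonomous unpublished manuscript}

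\begin{document}
\maketitle

\begin{abstract}
Let $1<p<\infty$ and let $f\in L^p$ have mean one and be bounded away from zero. We prove that $\det \D u=f$ is solved by a homeomorphism $u\in W^{1,p}$ which fixes the boundary. The exponent is optimal. This answers a question of Guerra, Koch and Lindberg in all dimensions.
\end{abstract}

\section{Introduction}

Let $n\geq 2$ and let $\Omega\subset\R^n$ be a bounded smooth domain. We study the problem
\begin{equation}\label{eq:jac}
\begin{cases}\det \D u=f&\text{in }\Omega,\\ u=\id&\text{on }\partial\Omega,\end{cases}
\end{equation}
for data which satisfy, with a fixed $0<c<1$,
\begin{equation}\label{eq:data}
\fint_\Omega f=1\qquad\text{and}\qquad f\geq c .
\end{equation}
For $p>1$ let $X_p$ be the set of such data in $L^p(\Omega)$, and let $X_1$ be the set of those in $L\log L(\Omega)$.

For H\"older data, \eqref{eq:jac} has classical solutions by the work of \textsc{Moser} \cite{Moser} and \textsc{Dacorogna}--\textsc{Moser} \cite{DM}. For $f\in X_p$, \textsc{Ye} \cite{Ye} asked whether there is a solution in $W^{1,np}$. \textsc{Guerra}, \textsc{Koch} and \textsc{Lindberg} \cite{GKL} showed that this is far from true: if $\Omega$ is uniformly convex, a Baire-generic $f\in X_p$ admits no solution in any space $W^{1,q}$ with $q\geq n$ and $q>p$. They left the borderline case open.

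\begin{question}[{\cite[Question 1.2]{GKL}}]\label{qu}
Let $n\leq p<\infty$. Is \eqref{eq:jac} solvable in $W^{1,p}(\Omega,\R^n)$ for every $f\in X_p$?
\end{question}

We show that it is. Neither the restriction $p\geq n$ nor convexity is needed.

\begin{mainthm}
Let $1<p<\infty$ and $f\in X_p$. Then \eqref{eq:jac} has a solution $u\in W^{1,p}(\Omega,\R^n)$ which is a homeomorphism of $\overline\Omega$ and satisfies
\begin{equation}\label{eq:cov}
|u(E)|=\int_E f\qquad\text{for all measurable }E\subset\Omega .
\end{equation}
If $\overline\Omega$ is diffeomorphic to a closed ball, $u$ can be taken to lie also in $W^{1,q}_{\rm loc}(\Omega,\R^n)$ for all $q<np$.
\end{mainthm}

Together with \cite{GKL}, this decides solvability for all finite critical and supercritical exponents.

\begin{cor}
Let $\Omega$ be uniformly convex, $1\leq p<\infty$ and $n\leq q<\infty$. The set of $f\in X_p$ for which \eqref{eq:jac} has a solution in $W^{1,q}$ is all of $X_p$ if $q\leq p$, and is meagre if $q>p$.
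\end{cor}

Below the exponent $n$, pointwise solutions always exist \cite{KRW}, but they need not satisfy \eqref{eq:cov}. Among solutions which do, the exponent $p$ is optimal for every $p>1$, see Remark \ref{rem:sharp}. We do not treat the existence of $W^{1,1}$ homeomorphisms for $f\in X_1$.

Let us outline the proof. If $f$ is large in a thin layer along $\partial\Omega$, the normal derivative of any solution is, on average, at least of the size of $f$ there. At the endpoint, this derivative cannot be multiplied by an unbounded factor. On the other hand, even bounded data need not admit Lipschitz solutions, by the examples of \textsc{Burago}--\textsc{Kleiner} \cite{BK} and \textsc{McMullen} \cite{McM}. Our main step is to show that for bounded data \emph{the failure of the Lipschitz bound can be confined to one partial derivative}. This is done in Section \ref{sec:core} by stirring the density with fast random shears. In Section \ref{sec:bdry} we let the data degenerate at the boundary and make the bad direction tangential. In Section \ref{sec:proof} we write $u=v\circ\Phi$, where $\Phi\in W^{1,p}$ pushes $f$ forward to a bounded density and $v$ solves the resulting problem. The tangential components of $\Phi$ are better than $W^{1,p}$, and, outside a harmless wedge, only they are multiplied by the unbounded derivative of $v$.

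The closest earlier existence results that we know of are the H\"older continuous solutions of \textsc{Rivi\`ere}--\textsc{Ye} \cite{RY} for bounded data, and the planar solutions of the inequality $\det\D u\geq f$ in $W^{1,q}$, $q<(p+1)/2$, due to \textsc{Fischer}--\textsc{Kneuss} \cite{FK}. We borrow from \cite{FK} the idea of expanding the superlevel sets of $f$ one at a time. We also use triangular maps as in \cite{Knothe} and random grids as in \cite{NTV}, and the estimate \eqref{eq:avg} is in the spirit of velocity averaging \cite{GLPS} and of averaging along irregular paths \cite{CG}. Finally, some sign condition on $f$ is necessary: \textsc{Suragan} \cite{Sur} recently found continuous sign-changing functions which are not, even locally, Jacobians of $W^{1,n}$ maps.

\section{Notation and background results}

We write $\J u=\det\D u$, and $u_\#g=(g/|\J u|)\circ u^{-1}$ for the push-forward of a density. The unit ball is $\B$, and points are written $x=(y,t)\in\R^{n-1}\times\R$. For an open set $O$ let $\varrho_O=\dist(\cdot,\R^n\setminus O)$. The \emph{Whitney balls} of $O$ are the balls $B(x,\varrho_O(x)/2)$, $x\in O$. For a ball $B$ of radius $r$ we set
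\[
[e]_B=r^{-n}\sup\Big\{\int e\phi:\ \phi=0\text{ outside }B,\ \Lip\phi\leq 1/r\Big\}\leq r^{-n}\int_B|e| .
\]

\subsection{Standard tools}

A \emph{tame map of} a bounded open set $O$ is a continuous map of $\R^n$ which is the identity outside $O$, lies in $W^{1,r}_{\rm loc}(\R^n)$ for all $r<\infty$, and has Jacobian between two positive constants. We use the following facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:tame} Tame maps are homeomorphisms with tame inverses \cite{Ball}. Hence they form a group, in which the chain rule and the change of variables formula hold.
\item\label{F:open} A continuous map in $\bigcap_rW^{1,r}_{\rm loc}$ whose Jacobian is locally bounded below by positive constants is open, discrete and sense-preserving \cite[Chapter 3]{HK}.
\item\label{F:trunc} If $v\in W^{1,r}(\R^n)$, $1<r<\infty$ and $\ell>0$, there is $v'$ with $\|v'\|_{W^{1,\infty}}\leq\ell$ and $|\{v'\neq v\}|\lesssim\ell^{-r}\|v\|^r_{W^{1,r}}$. If $v$ vanishes outside the unit cube, $v'$ can be taken to do so too \cite{AF,DMS}.
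\item\label{F:bog} Let $D$ be bounded and convex, $\zeta\in C_c^\infty(D)$, $\int\zeta=1$, and $K(x,z)=z\int_0^\infty\zeta(x+sz)(1+s)^{n-1}ds$. Bogovski\u{\i}'s operator $\mathcal Bk(x)=\int_DK(x,x-x')(k(x')-\fint_Dk)\,dx'$ satisfies $\operatorname{div}\mathcal Bk=k-\fint_D k$. It is bounded on $L^1$, and from $L^r$ to $W_0^{1,r}$ for $1<r<\infty$ \cite[\S III.3]{Galdi}.
\item\label{F:LLL} If each of finitely many events has probability at most $1/(4m)$ and is mutually independent of all but $m$ of the others, then with positive probability none occurs (the local lemma, \cite{AS}).
\item\label{F:Bern} If $Y_j\in[0,a]$ are independent and $0<\e<1$, then $|\sum(Y_j-\E Y_j)|>\e\sum\E Y_j+\tau$ has probability at most $2e^{-\e\tau/(3a)}$. This follows from Bernstein's inequality.
\end{enumerate}

\subsection{Slowly varying data and small data}

A density $R$ on $D$ is \emph{slowly varying}, with constant $A$, if $|\log R|+\varrho_D|\nabla\log R|\leq A$.

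\begin{lemma}\label{lem:moser}
Let $R_0,R_1$ be slowly varying on a bounded convex domain $D$, with equal integrals. There is a bi-Lipschitz tame map $u$ of $D$ with $u_\#R_0=R_1$, whose constant depends only on $D$ and $A$.
\end{lemma}

\begin{proof}
Let $k=R_0-R_1$ and $v=\mathcal Bk$. If $K(x,x-x')\neq0$ then $x$ lies on a segment from $x'$ to the support of $\zeta$, so $|x-x'|\lesssim\varrho_D(x)$ by convexity. Also $|K|+|\D_xK|+|z||\D_zK|\lesssim|z|^{1-n}$. Thus $|v|\lesssim\varrho_D$. To bound $\D v(x)$, split $k$ with a cut-off adapted to the Whitney ball at $x$. In the near part we integrate in $z=x-x'$ and let the derivative fall on $k$. The far part contributes $\int_{|z|\approx\varrho_D(x)}|z|^{-n}dz$. Hence $|\D v|\lesssim1$. As in \cite{Moser}, we take for $u$ the time-one flow of the Lipschitz field $v/((1-s)R_0+sR_1)$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $N\geq2$ and let $h$ have mean zero on a cube $Q$, with $|h|\leq\lambda\leq\lambda_0(n,N)$. There is a tame map $Z$ of $Q$ with $|\D Z-I|\leq\sqrt\lambda$ and
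\[
\|\J Z-1-h\|_{L^1(Q)}\lesssim_N\lambda^{N/2-1}\|h\|_{L^1(Q)},\qquad \|Z-\id\|_{L^1(Q)}\lesssim_N\operatorname{diam}(Q)\|h\|_{L^1(Q)} .
\]
\end{lemma}

\begin{proof}
Let $Q$ be the unit cube. Put $\mathcal N(P)=\det(I+P)-1-\operatorname{tr}P$ for $|P|\leq\sqrt\lambda$, and extend $\mathcal N$ to be constant along rays. It is $C\sqrt\lambda$-Lipschitz, so $v=\mathcal B(h-\mathcal N(\D v))$ has a solution with $\|\D v\|_r\lesssim\|h\|_r$ for $r=2,N$. Moreover $\|v\|_1\lesssim\|h\|_1+\|\D v\|_2^2\lesssim\|h\|_1$. Truncate $v$ at level $\sqrt\lambda$ by \ref{F:trunc} and set $Z=\id+v'$. The set $S=\{v'\neq v\}$ has $|S|\lesssim\lambda^{N/2-1}\|h\|_1$. The bounded function $\J Z-1-h$ has mean zero and is constant outside $S$, so its $L^1$ norm is $O(|S|)$. Finally, $\|v-v'\|_1\lesssim\|\D(v-v')\|_1\lesssim|S|+|S|^{1/2}\|h\|_2\lesssim\|h\|_1$.
\end{proof}

\subsection{A random path}

\begin{lemma}\label{lem:path}
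There is a random path $\gamma\colon\R\to\R^{n-1}$ with $|\gamma|+|\gamma'|\leq C_n$ such that:
\begin{enumerate}
\item $\gamma(t)$ has a density $\nu\in C^2_c$ which does not depend on $t$;
\item the restrictions of $\gamma$ to pairwise disjoint intervals $[j,j+1]$, $j\in\Z$, are independent;
\item $|\E e^{i\xi\cdot(\gamma(t)-\gamma(t'))}|\lesssim(1+|\xi|\min\{1,|t-t'|\})^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\vartheta(j)$, $j\in\Z$, be independent and uniform in $\R/\Z$, and interpolate at constant speed along shortest arcs. The increments $\Delta_j$ are independent and uniform in $[-\frac12,\frac12]$, and each $\vartheta(t)$ is uniform and independent of them. Let $\gamma_0=\dist(\vartheta,\Z)$. We have $\vartheta(t')-\vartheta(t)=\sum a_j\Delta_j$ with some $|a_j|\geq\frac12\min\{1,|t-t'|\}$. Given $\vartheta(t)$ and the other increments, $\gamma_0(t')$ is a function of $\Delta_j$ with at most three affine pieces, of slopes $\pm a_j$. So $|\E e^{i\xi(\gamma_0(t)-\gamma_0(t'))}|\lesssim|a_j\xi|^{-1}$. Let the coordinates of $\gamma$ be independent, each a sum of four independent copies of $\gamma_0$.
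\end{proof}

We write $\nu_s$ for the density of $s\gamma(t)$.

\section{Solutions which are Lipschitz in $n-1$ directions}\label{sec:core}

Fix a bounded open set $O$ and write $\varrho=\varrho_O$. Fix also $A\geq1$, $b\geq0$ and $\Lambda\colon O\to[3,\infty)$ with $|\nabla\log\Lambda|\leq b/\varrho$, and put
\[W=A\log^2(A\Lambda).\]
In this section constants depend only on $n$ and $b$.

A map $w(y,t)=(y,\psi(y,t))$ is \emph{vertical} if $\psi$ is continuous on $\R^n$, non-decreasing in $t$ and $3$-Lipschitz in $y$, and $w$ is a locally bi-Lipschitz homeomorphism of $D=w^{-1}(O)$ onto $O$. A homeomorphism $\sigma(y,t)=(Y(y,t),t)$ is \emph{horizontal} if it is the identity outside $D$, is locally Lipschitz in $D$, and $\Lip_y(\sigma-\id)\leq1/(2n)$.

\begin{prop}\label{prop:core}
There are $\delta_0,a_0>0$ with the following property. Let $w_0=(y,\psi_0)$ be vertical, with $\Lip_y\psi_0\leq2$ and $1/\Lambda(w_0)\leq\partial_t\psi_0\leq A$ in $D$. Let $0<\inf g$ and $g\leq A$, and suppose that
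\[[w_{0\#}g-1]_B\leq\delta\leq\delta_0\qquad\text{for all Whitney balls $B$ of $O$.}\]
Then there are a continuous map $u\in\bigcap_rW^{1,r}_{\rm loc}(D)$ and $R\in C^2(O)$ such that:
\begin{enumerate}
\item $|u-w_0|\leq\varrho(w_0)/(10n)$ and $R(u)\,\J u=g$ in $D$;
\item $\varrho^j|\D^j\log R|\leq\delta^{a_0}$ for $j=0,1,2$;
\item $|\D_yu|\leq C$ and, for all $r\geq1$ and all Whitney balls $B$ of $O$,
\[\int_{w_0^{-1}(B)}\Big(\frac{|\partial_tu|}{W(w_0)}\Big)^rg\leq(C^r\delta^{-17})^r|B| .\]
\end{enumerate}
\end{prop}

Note that $\delta_0$ does not depend on $A$. If $w_0=\id$ and $\Lambda=3$, then $u$ is a tame map of $O$ and $u_\#g=R$.

\subsection{The stirring lemma}

The next lemma turns an error of size $\delta$ in the weak sense into a uniformly small error plus an error of size $\delta^4$ in $L^1$.

\begin{lemma}\label{lem:stir}
Let $\delta$ be small and $s=\delta^{1/(2n+4)}$. Let $V\geq\delta^{-16}W$ satisfy $|\nabla\log V|\leq2b/\varrho$. Let $w=(y,\psi)$ be vertical, with $\Lip_y\psi\leq\frac52$ and $1/\Lambda(w)\leq\partial_t\psi\leq V(w)$ in $D$. Let $0\leq g\leq A$, write $w_\#g=1+e$, and suppose that $[e]_B\leq\delta$ for all Whitney balls $B$ of an open set $U\subset O$.

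Then there are a vertical map $\tilde w=(y,\tilde\psi)$ and a horizontal map $\sigma$ such that:
\begin{enumerate}
\item $|\tilde\psi-\psi|+|\sigma-\id|\lesssim s\varrho_U(w)$;
\item $\Lip_y\tilde\psi\leq\Lip_y\psi+Cs$ and $\Lip_y(\sigma-\id)\lesssim s$;
\item $\partial_t\tilde\psi\geq\delta^4\partial_t\psi$ and $\partial_t\tilde\psi+|\partial_t\sigma|\lesssim V(w)$ in $D$;
\item $(\tilde w\circ\sigma)_\#g=1+h+\tilde e$ in $U$, where $|h|\lesssim s$ and $\fint_B|\tilde e|\lesssim\delta^4$ for all Whitney balls $B$ of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v=(y,z)$ for points of $O$. Cover $U$ by balls $B_i=B(v_i,r_i)$, with $v_i=(y_i,z_i)$ and $r_i=\varrho_U(v_i)/100$, such that the $20B_i$ have bounded overlap. Take a smooth partition of unity $\varphi_i$ subordinate to $2B_i$, and cut-offs $\chi_i$ equal to $1$ on $3B_i$ and supported in $4B_i$, with the usual derivative bounds. Since $1+e\geq0$, the hypothesis gives $\int_{10B_i}(1+e)\lesssim r_i^n$.

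Let $\gamma_i$ be independent copies of the path in Lemma \ref{lem:path}, let $V_i=V(v_i)$, and define
\[
X_t(v)=s\sum_i\chi_i(v)\,r_i\,\gamma_i(V_it/r_i),\qquad T_t(v)=v+(X_t(v),0),\qquad \sigma(y,t)=\big(y+X_t(w(y,t)),t\big).
\]
For every realisation, $\sigma$ has the properties in (i)--(iii) and $\J T_t=1+O(s)$. The functions
\[F_i=\sigma_\#\big(g\cdot(\varphi_i\J T_t)(w)\big)\]
are supported in $w^{-1}(3B_i)$ and satisfy $0\leq F_i\lesssim A$ and $\int F_i\lesssim r_i^n$. Moreover
\begin{equation}\label{eq:sumF}
\textstyle\sum_iF_i=(1+O(s))\,\sigma_\#g\qquad\text{in }w^{-1}(U).
\end{equation}
We look for an approximate $t$-primitive of $\sum F_i$ with controlled $y$-gradient.

\step{Step 1: the fluctuations.} We claim that for some realisation there are Lipschitz functions $\Xi_i$, supported in $w^{-1}(4B_i)$, with
\begin{equation}\label{eq:Xi}
r_i^{-1}|\Xi_i|+|\nabla_y\Xi_i|\lesssim\delta^4,\qquad|\partial_t\Xi_i|\lesssim V_i,\qquad\|\partial_t\Xi_i-(F_i-\E F_i)\|_1\lesssim\delta^4r_i^n .
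\end{equation}
Fix $i$, rescale so that $r_i=1$, and put $F=F_i-\E F_i$. As $\chi_i=1$ near the support of $\varphi_i$, we have $F_i(y,t)=H(y-s\gamma_i(V_it),t)$ with $H$ independent of $\gamma_i$ and $\|H\|_2^2\lesssim A$. Let a hat denote the Fourier transform in $y$, and put $a(\xi,t)^2=\E|\hat H(\xi,t)|^2$. By Lemma \ref{lem:path}(ii), the covariance of $\hat F_i(\xi,t)$ and $\hat F_i(\xi,t')$ vanishes for $|t-t'|\geq C/V_i$. Otherwise, by (i) and (iii) of that lemma, its modulus is at most
\[C(1+sV_i|\xi||t-t'|)^{-2}a(\xi,t)\,a(\xi,t').\]
Hence, with $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, for every $\tau\in\R$,
\[\E\Big|\int\hat F(\xi,t)e^{-i\tau t}dt\Big|^2\lesssim\frac1{sV_i\langle\xi\rangle}\int a(\xi,t)^2dt .\]
For $\alpha>0$ let $P_\alpha$ and $E_\alpha$ be obtained from $F$ by the Fourier multipliers $(i\tau+\alpha\langle\xi\rangle)^{-1}$ and $\alpha\langle\xi\rangle(i\tau+\alpha\langle\xi\rangle)^{-1}$, so that $F=\partial_tP_\alpha+E_\alpha$. The squared modulus of the second multiplier has $\tau$-integral $\pi\alpha\langle\xi\rangle$. Therefore
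\begin{equation}\label{eq:avg}
\E\|E_\alpha\|_2^2\lesssim\alpha\kappa,\qquad\text{where }\kappa=A/(sV_i).
\end{equation}
Let $\alpha$ range over the powers of $2$ from $\alpha_0\approx1/\Lambda(v_i)$ to $\alpha_1\approx sV_i$. Their number is $N\lesssim\log(V_i\Lambda(v_i))$, and $V\geq\delta^{-16}W$ gives $N\sqrt\kappa\lesssim\delta^4$. By Markov's inequality,
\begin{equation}\label{eq:good}
\textstyle\sum_\alpha\alpha^{-1}\|E_\alpha\|_2^2\leq C_*N\kappa
\end{equation}
fails with probability $O(1/C_*)$. This event involves only the paths of the balls $4B_j$ which meet $2B_i$. So by \ref{F:LLL}, for a large constant $C_*$, we can achieve \eqref{eq:good} for any finite set of indices $i$. The paths range in a compact space for locally uniform convergence, and $F_i\in L^2$ depends weakly continuously on them, so \eqref{eq:good} is a closed condition. Thus it can be achieved for all $i$ at once. We fix such paths.

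Write $P_{\alpha_0}=\sum_\alpha\zeta_\alpha$, where $\zeta_\alpha=P_\alpha-P_{2\alpha}$ for $\alpha<\alpha_1$ and $\zeta_{\alpha_1}=P_{\alpha_1}$. Then $\partial_t\zeta_\alpha=E_{2\alpha}-E_\alpha$ and $\partial_t\zeta_{\alpha_1}=F-E_{\alpha_1}$, while $\|F\|_2^2\lesssim\alpha_1\kappa$. So \eqref{eq:good} gives
\[\sum_\alpha\int\alpha\big(|\zeta_\alpha|^2+|\nabla_y\zeta_\alpha|^2\big)+\alpha^{-1}|\partial_t\zeta_\alpha|^2\lesssim N\kappa .\]
Each summand is the squared $W^{1,2}$ norm of $\zeta_\alpha$ in the variables $(y,\alpha t)$. Truncate $\zeta_\alpha$ in these variables at level $\sqrt\kappa$, using \ref{F:trunc}. By Cauchy--Schwarz, this changes $\partial_t\zeta_\alpha$ in $L^1$ by at most $C\kappa^{-1/2}$ times that summand. The sum $P$ of the truncations therefore satisfies
\[|P|+|\nabla_yP|\lesssim N\sqrt\kappa,\qquad|\partial_tP|\lesssim V_i,\qquad\|\partial_t(P-P_{\alpha_0})\|_1\lesssim N\sqrt\kappa .\]
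Since $|w^{-1}(4B_i)|\lesssim1/\alpha_0$, the integral of $|E_{\alpha_0}|$ over this set is $O(\sqrt{N\kappa})$. Also $\int|\partial_t(\chi_i\circ w)|\lesssim1$. Hence $\Xi_i=\chi_i(w)P$ satisfies \eqref{eq:Xi}.

\step{Step 2: the mean.} By Lemma \ref{lem:path}(i), $\E F_i$ does not change if we replace $X_t$ by $X_0$. Let $\sigma^0$ be the corresponding horizontal map and $\psi^0=\psi\circ(\sigma^0)^{-1}$. Then $(y,\psi^0)\circ\sigma^0=T_0\circ w$, so that $\partial_t\psi^0=\sigma^0_\#(\partial_t\psi\cdot\J T_0(w))$. The function $\bar\psi=\E\psi^0$ satisfies
\[|\bar\psi-\psi|\lesssim s\varrho_U(w),\qquad\Lip_y\bar\psi\leq\Lip_y\psi+Cs .\]
Now use $g=(1+e(w))\partial_t\psi$, and in the term containing $e$ integrate first in $\gamma_i(0)$. We obtain
\begin{equation}\label{eq:mean}
\sum_i\E F_i=\partial_t\Big(\bar\psi+\sum_i\Gamma_i\Big)\ \text{ in }w^{-1}(U),\qquad\Gamma_i(y,t)=\int_{\{z'<\psi(y',t)\}}k_i(y,v')e(v')\,dv' .
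\end{equation}
Here $k_i(y,v')=\E\big[\nu_{sr_i}(y-y'-X^i_0(v'))\,(\varphi_i\J T_0)(v')\big]$, and $X_0^i$ is $X_0$ without its $i$-th term.

If $r_i=1$, both $k_i$ and $\nabla_yk_i$ are bounded and Lipschitz in $v'$ with constant $Cs^{-n-1}$. Replace the indicator of $\{z'<\psi(y',t)\}$ by a Lipschitz cut-off of width $\sqrt\delta$. The new integral is $O(s^{-n-1}\sqrt\delta)$ by hypothesis. So is the error: since $|e|\leq2+e$, the hypothesis bounds the integral of $|e|$ over the transition strip in $2B_i$ by $C\sqrt\delta$. As $\sqrt\delta=s^{n+2}$, we conclude that
\[r_i^{-1}|\Gamma_i|+|\nabla_y\Gamma_i|\lesssim s .\]

\step{Step 3: a local primitive.} Let $a_i(y)=\Gamma_i(y,+\infty)$, and let $\beta_i(z)$ increase smoothly from $0$ to $1$ on $[z_i-r_i,z_i+r_i]$. The function $\Gamma_i$ vanishes if $|y-y_i|\geq3r_i$ or $\psi\leq z_i-3r_i$, and equals $a_i$ if $\psi\geq z_i+3r_i$. For $x\in w^{-1}(U)$ consider the equation
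\[z=\bar\psi(x)+\sum_i\big(\Xi_i(x)+\Gamma_i(x)-a_i(y)\beta_i(z)\big),\qquad|z-\psi(x)|\leq\varrho_U(w(x))/1000 .\]
Only indices with $w(x)\in10B_i$ contribute. So the right-hand side is $\psi(x)+O(s\varrho_U(w(x)))$ and is $Cs$-Lipschitz in $z$. Let $z=\psi^\flat(x)$ be the solution, and set $\psi^\flat=\psi$ outside $w^{-1}(U)$. Differentiating the equation, and using \eqref{eq:Xi} and \eqref{eq:mean}, we see that $\psi^\flat$ satisfies (i), (ii) and $|\partial_t\psi^\flat|\lesssim V(w)$. With \eqref{eq:sumF} we also get
\begin{equation}\label{eq:flat}
\partial_t\psi^\flat=(1+O(s))\,\sigma_\#g+\mathcal E\ \text{ in }w^{-1}(U),\qquad\int_{w^{-1}(10B_i)}|\mathcal E|\lesssim\delta^4r_i^n .
\end{equation}

\step{Step 4: monotonicity.} Let $\psi^*(y,t)=\sup_{t'\leq t}\psi^\flat(y,t')$. It inherits the bounds on $\psi^\flat$; for (i), note that $\psi+Cs\varrho_U(w)$ is non-decreasing in $t$. On a vertical line, let $I$ be a component of $\{\psi^*>\psi^\flat\}$. Then $\psi^*$ is constant on $I$, so $w(I)$ has length $O(s\varrho_U)$. Also $\int_I\partial_t\psi^\flat=0$, so $\int_I|\partial_t\psi^\flat|\leq2\int_I|\mathcal E|$. It follows that
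\[\tilde\psi=(1-\delta^4)\psi^*+\delta^4\psi\]
satisfies \eqref{eq:flat} with $5B_i$ in place of $10B_i$. It also satisfies (i)--(iii), and (iv) follows by changing variables.
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Proposition \ref{prop:core}]
We construct maps $u_m=w_m\circ\sigma_m$, $m\geq m_0$, with $w_m=(y,\psi_m)$ vertical and $\sigma_m$ horizontal, and densities $R_m$, such that
\begin{gather}
u_{m\#}g=R_m(1+e_m),\qquad\fint_B|e_m|\leq2^{-m^2}\ \text{ for all Whitney balls $B$ of $O$},\label{eq:ind1}\\
\partial_t\psi_m\geq1/\Lambda_m(w_m),\qquad\partial_t\psi_m+|\partial_t\sigma_m|\leq V_m(w_m).\label{eq:ind2}
\end{gather}
Here $\Lambda_m=\delta^{-5}2^{4m^2}\Lambda$ and $V_m=\delta^{-17}C_1^{m-m_0}W$, with $C_1$ large. To start, apply Lemma \ref{lem:stir} to $w_0$ with $U=O$ and $V=\delta^{-16}W$. This gives \eqref{eq:ind1} and \eqref{eq:ind2} with $R_{m_0}=1$, where $m_0$ is the largest integer with $2^{-m_0^2}\geq C\delta^{1/(2n+4)}$. Thus $m_0^2\approx\log(1/\delta)$.

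Suppose that $u_m$ is given, and put $\eta=2^{-4m}$ and $s_m=2^{-m/(2n+4)}$. Below, $B$ is a Whitney ball of $O$.

\step{Stirring.} Let $U_m$ be the open set of $v\in O$ such that $\fint_{B(v,r)}|e_m|>2^{-m}$ for some $r<\varrho(v)/10$. By the maximal inequality,
\begin{equation}\label{eq:Um}
|U_m\cap B|\lesssim2^{m-m^2}|B| .
\end{equation}
On each Whitney ball of $U_m$ the mean of $|e_m|$ is $O(2^{-m})$. Indeed, if $\varrho_{U_m}\geq\varrho/100$ at its centre, this follows from \eqref{eq:ind1}; otherwise we compare with a ball centred at the nearest point of $O\setminus U_m$.

Apply Lemma \ref{lem:stir} to $w_m$, the datum $\sigma_{m\#}g/R_m(w_m)$ and the set $U_m$, with parameters $C2^{-m}$, $4A$, $\Lambda_m$ and $V_m$. The requirement on $V_m$ holds because $\log(4A\Lambda_m)\lesssim m^2\log(A\Lambda)$. Let $\tilde u=\tilde w\circ\sigma\circ\sigma_m$. We have $R_m(u_m)=(1+O(s_m))R_m(\tilde u)$, and $|e_m|\leq2^{-m}$ outside $U_m$, where nothing has changed. Hence $\tilde u_\#g=R_m(1+h+\tilde e)$ in $O$, with
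\[|h|\lesssim s_m,\qquad\fint_B|h|\lesssim2^{m-m^2},\qquad\fint_B|\tilde e|\lesssim\eta\,2^{m-m^2}.\]

\step{Removing $h$.} Partition $O$ into cubes $Q$ of side comparable to $\eta\varrho$. Let $\zeta_Q\in C_c^\infty(Q)$ be a standard bump of mean one, let $c_Q=\fint_Qh$, and set $R_{m+1}=R_m(1+c_Q\zeta_Q)$ on $Q$. Since $|c_Q|\lesssim\eta^{-n}2^{m-m^2}$,
\begin{equation}\label{eq:Rm}
\varrho^j|\D^j\log(R_{m+1}/R_m)|\leq2^{Cm-m^2},\qquad j=0,1,2 .
\end{equation}
On each $Q$ apply Lemma \ref{lem:small} to $h-c_Q\zeta_Q$, with $N=N(n)$ so large that $s_m^{N/2-1}\leq\eta$. The resulting map $Z$ has $|\D Z-I|\lesssim\sqrt{s_m}$. As $|c_Q|\leq\eta$ and $\operatorname{diam}(Q)|\nabla R_{m+1}|\lesssim\eta$,
\[\int_Q|R_{m+1}(Z)\,\J Z-R_m(1+h)|\lesssim\eta\int_Q|h| .\]
So $u_{m+1}=Z\circ\tilde u$ has $\fint_B|e_{m+1}|\leq C2^{-3m-m^2}\leq2^{-(m+1)^2}$.

Let $\sigma'$ be the horizontal map whose first $n-1$ components are those of $Z\circ\tilde w$. Then $Z\circ\tilde w=w_{m+1}\circ\sigma'$ with $w_{m+1}$ vertical, and comparing Jacobians gives $\partial_t\psi_{m+1}\circ\sigma'\approx\partial_t\tilde\psi$. Thus \eqref{eq:ind2} holds for $m+1$, with $\sigma_{m+1}=\sigma'\circ\sigma\circ\sigma_m$.

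In this round $\Lip_y\psi_m$ and $\Lip_y(\sigma_m-\id)$ grow by $O(\sqrt{s_m})$, and $|u_{m+1}-u_m|\lesssim s_m\varrho(u_m)$. These errors, and those in \eqref{eq:Rm}, have small sums if $\delta_0$ is small. So the induction continues.

\step{Convergence.} The maps $u_m$ and the densities $R_m$ converge uniformly to limits $u$ and $R$, which satisfy (ii) and the first assertions of (i) and (iii). Where $u_m\notin U_m$ we have $|\D u_{m+1}|\leq(1+C\sqrt{s_m})|\D u_m|$ a.e. Hence $\sup_m|\D u_m(x)|\lesssim V_{m(x)+1}(w_0(x))$, where $m(x)$ is the last index with $u_m(x)\in U_m$, or $m_0$ if there is none. By \eqref{eq:ind1} and \eqref{eq:Um}, the set $\{u_m\in U_m\}\cap w_0^{-1}(B)$ has $g$-measure $O(2^{m-m^2}|B|)$. Since $\sum_mC_1^{rm}2^{m-m^2}\leq C^{r^2}$, (iii) follows. Finally, $R_m(u_m)\J u_m\to g$ in $L^1$ by \eqref{eq:ind1}, and the weak continuity of the Jacobian gives $R(u)\J u=g$.
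\end{proof}

\section{Bounded data which degenerate at the boundary}\label{sec:bdry}

We now remove the smallness assumption. We begin with a model in which the boundary is transversal both to the vertical lines and to the horizontal planes. Let $d=t-y_1$ and
\[D=\{|y|<1.15,\ 0<d<0.05\},\qquad K=\{|y|\leq1.05,\ 0\leq d\leq0.025\}.\]
In this section constants depend on $n,A,b$, but not on $\inf g$.

\begin{prop}\label{prop:model}
Let $\inf g>0$, $d^b/A\leq g\leq A$ in $D$, and $\|g\|_{C^2(D\setminus K)}\leq A$. Let $\bar g$ be slowly varying with constant $A$, and $\int_D\bar g=\int_Dg$. There is a tame map $u$ of $D$ with $u_\#g=\bar g$ and
\[|u-\id|\lesssim d,\qquad|\D_yu|\lesssim1,\qquad\int_D|\partial_tu|^rg\lesssim_r1\quad\text{for all }r<\infty .\]
\end{prop}

\begin{proof}
Extend $g$ to $\{d>0\}$ so that, outside $D$, it is comparable to $1$ and has bounded derivatives up to order two. Set $g=0$ on $\{d\leq0\}$. We will fix, in this order, a small $\e$, a much smaller $\kappa$ and a large $V_0$. Until Step 4, implicit constants do not depend on these.

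\step{Step 1: stirring at many scales.} Take a Whitney partition of unity $\varphi_i$ of $\{d>0\}$ on balls of radii $r_i\approx d$, and cut-offs $\chi_i$ equal to $1$ on the support of $\varphi_i$. Let $I$ be the set of $i$ for which this support meets $K$. We take $r_i/d$ so small that the $\chi_i$, $i\in I$, are supported in $\{|y|<1.06,\ d<0.03\}$. With independent copies $\gamma_{i,\ell}$ of the path in Lemma \ref{lem:path}, let
\[\sigma(x)=x+\sum_{i\in I}\chi_i(x)\sum_\ell\big(\ell\,\gamma_{i,\ell}(V_it/\ell),0\big),\qquad V_i=V_0\log^3(1/r_i),\]
where $\ell$ runs over the powers of $2$ in $[\kappa^2r_i^{b+1},\e r_i]$. Then
\[d^{-1}|\sigma-\id|+|\D_y(\sigma-\id)|+d\,|\D_y^2\sigma|\lesssim\e,\qquad|\partial_t\sigma|\leq C_{\kappa,V_0}\log^4(1/d)\ \text{ in }D.\]
Let $g_i=\kappa(g\varphi_i)\circ\sigma^{-1}$ and $m(y,t)=\int_{-\infty}^t\sum_ig_i$. Write $m_\rho(y,t)$ for the mean of $m(\cdot,t)$ over $B(y,\rho)\subset\R^{n-1}$.

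For $i\in I$ and $\ell$ as above, $g_i(y,t)=H(y-\ell\gamma_{i,\ell}(V_it/\ell),t)$ with $H$ independent of $\gamma_{i,\ell}$. So the expectation of $g_i$ given all other paths is $g_{i,\ell}=H*_y\nu_\ell$. We claim that, for some realisation,
\begin{equation}\label{eq:LLN}
\Big|\int_{-\infty}^t\fint_Q(g_i-g_{i,\ell})\Big|\lesssim\e^8\int_{-\infty}^t\fint_Qg_{i,\ell}+\frac{\e^8\ell}{\log^2(1/r_i)}
\end{equation}
for all such $i,\ell$, all $t$, and all cubes $Q\subset\R^{n-1}$ of the grid of mesh $\e^8\ell$. Indeed, cut the $t$-axis into intervals of length $\ell/V_i$. Each contributes at most $\ell/V_i$, so it suffices to consider their endpoints $t$. Given the other paths, the contributions of the even intervals are independent, as are those of the odd ones. By \ref{F:Bern}, each instance of \eqref{eq:LLN} fails with probability at most $4r_i^{\e^{16}V_0/3}$. There are at most $C_{\e,\kappa}V_02^{Cj}$ non-trivial instances with $r_i\approx2^{-j}$. The claim follows from the union bound if $V_0$ is large.

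\step{Step 2: $m$ is flat at the scale of its own size.} Let $\Psi(x)=\sup\{\rho>0:m_\rho(x)\geq\rho\}$ if $d>0$, and $\Psi=0$ otherwise. This function is non-decreasing in $t$. For $0<d\leq0.05$ we have $\kappa d^{b+1}\lesssim\Psi\lesssim\kappa d$, and we claim that
\begin{equation}\label{eq:flatness}
|m_\rho(x')-\Psi(x)|\lesssim\e\Psi(x)\qquad\text{if }|x'-x|\leq\Psi(x)\text{ and }\e^2\Psi(x)\leq\rho\leq\Psi(x).
\end{equation}
Since $|\partial_tm|\lesssim\kappa$, we may keep $t$ fixed. Write $\Psi=\Psi(x)$ and take a power of two $\ell\approx\Psi/\e^2$. On $B(y,\ell)$ define
\[\bar m=\sum_{\e r_i\geq\ell}\int_{-\infty}^tg_{i,\ell}\ \geq0,\qquad\text{where }g_{i,\ell}=g_i\text{ for }i\notin I .\]
Only indices with $r_i\lesssim d$ matter here, and for these $\ell\geq\kappa^2r_i^{b+1}$, so the terms are defined. The indices with $\e r_i<\ell$ contribute $O(\kappa\ell/\e)$ to $m$. A cube $Q$ lies under boundedly many of the other supports of each dyadic size. Thus \eqref{eq:LLN} gives
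\[\Big|\fint_Q(m-\bar m)\Big|\lesssim\e^8\Big(\fint_Q\bar m+\ell\Big).\]
The terms with $i\in I$ are convolutions with $\nu_\ell$, and the others satisfy $|\D_y^2g_i|\lesssim r_i^{-2}$. Therefore
\[\bar m+\ell^2|\D^2\bar m|\lesssim m_{C\ell}(x)+\ell\lesssim\ell\qquad\text{on }B(y,\ell),\]
where the last inequality holds because $C\ell>\Psi$. Approximating balls by unions of cubes $Q$ from inside and outside, we find that the means of $m$ and $\bar m$ over the balls in \eqref{eq:flatness} differ by $O(\e^8\ell^2/\rho)=O(\e^2\Psi)$.

As $m_\Psi(x)=\Psi$, there is $y_*\in B(y,\Psi)$ with $\bar m(y_*)\leq2\Psi$. Since $\bar m\geq0$ and $|\D^2\bar m|\lesssim1/\ell$, Taylor's formula gives $|\nabla\bar m(y_*)|\lesssim(\Psi/\ell)^{1/2}\approx\e$. So $\bar m$ oscillates by $O(\e\Psi)$ on $B(y,2\Psi)$, and \eqref{eq:flatness} follows.

\step{Step 3: an approximate solution.} By \eqref{eq:flatness}, $\Psi(x')\geq(1-C\e)\Psi(x)$ when $|x'-x|\leq\Psi(x)$. Hence
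\[\psi_1(x)=\inf_{x'}\big(\Psi(x')+|x-x'|\big)+\kappa^2d^{b+1},\qquad0\leq d\leq0.04,\]
equals $(1+O(\e))\Psi$. Continue $\psi_1$ up to $d=0.05$ by $\partial_t\psi_1=\kappa g$. The same estimate persists, by \eqref{eq:flatness} with $\rho=\e\kappa$. Let $\zeta(y)$ be a cut-off equal to $1$ for $|y|\leq1.08$ and to $0$ for $|y|\geq1.1$, and put
\[\psi_0=\zeta\psi_1+(1-\zeta)m .\]
Extend $\psi_0$ to be constant in $t$ for $d\leq0$ and for $d\geq0.05$. As $m$ is $C\kappa$-Lipschitz for $|y|\geq1.07$, we have $\Lip_y\psi_0\leq2$, and in $D$
\[\psi_0=(1+O(\e))\Psi,\qquad\kappa^2d^b\lesssim\partial_t\psi_0\leq2 .\]
Thus $w_0=(y,\psi_0)$ is vertical, with $O=w_0(D)$. The set $O$ lies between $\{z=0\}$ and a Lipschitz graph of height comparable to $\kappa$.

We claim that $[(w_0\circ\sigma)_\#(\kappa g)-1]_B\lesssim\sqrt\e$ for all Whitney balls $B$ of $O$. This density is exactly $1$ on the image of $\{|y|>1.1\}\cup\{d>0.04\}$. So we may assume that the radius of $B$ is comparable to the height $z_0$ of its centre. As $\J\sigma=1+O(\e)$, we may replace the density by $\mu=w_{0\#}(\partial_tm)$. Let $\rho=\e z_0$. For $(y,z)\in\frac32B$ define $t_\pm$ by $\psi_0(y,t_\pm)=z\pm3\rho$. Then
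\[m_\rho(y,t_-)\leq\int_0^z\fint_{B(y,\rho)}\mu\leq m_\rho(y,t_+),\]
and both bounds are $z+O(\e z_0)$ by \eqref{eq:flatness}. So $\mu$ has mean $1+O(\sqrt\e)$ on every cylinder of radius $\e z_0$ and height $\sqrt\e z_0$ near $B$. Averaging a test function over such cylinders proves the claim.

\step{Step 4: conclusion.} Fix $\e$ so that Proposition \ref{prop:core} applies, with $\delta=\delta_0$, to $w_0$ and the datum $\kappa\sigma_\#g$. Since $\varrho_O(w_0)\leq d$, we can take $\Lambda=C_\kappa\varrho_O^{-b}$. Let $u_1$ and $R$ be the result. Define
\[\tilde w=\big(y,\ 20\,d\,\zeta\,\psi_1(y,y_1+0.05)+(1-\zeta)m\big).\]
This is a bi-Lipschitz map of $D$ onto $O$ with Lipschitz Jacobian, and it agrees with $w_0$ on $\partial D$. Since $\log\varrho_O\in L^r(O)$ for all $r$, the map $\tilde w^{-1}\circ u_1\circ\sigma$ is tame and satisfies the three required estimates. It pushes $g$ forward to $\kappa^{-1}R(\tilde w)\J\tilde w$, which is slowly varying. We finish by composing with a map from Lemma \ref{lem:moser}.
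\end{proof}

From now on $\varrho=\varrho_\B=1-|x|$ and $\theta=x/|x|$. For a unit vector $e$ define the wedge
\[\mathcal W_e=\{x\in\B:|x\cdot e|\leq1000\,\varrho(x)\}\supset B_{0.999}.\]

\begin{prop}\label{prop:ball}
Let $\inf g>0$, $\varrho^b/A\leq g\leq A$ in $\B$, and $\fint_\B g=1$. For every $e$ there is a tame map $v$ of $\B$ with $\J v=g$ and
\[|v-\id|\lesssim\varrho,\qquad\int_\B|\D v|^rg\lesssim_r1\ \text{ for all }r<\infty,\qquad|\D v(x)\,x|\lesssim1\ \text{ outside }\mathcal W_e .\]
\end{prop}

\begin{proof}
We first make the datum regular in $B_{0.99}$. Let $B'=B_{0.995}$ and $O=B_{0.999}$. Let $g_1=g/\fint_{B'}g$ in $B'$ and $g_1=1$ elsewhere. Then $g_1$ belongs to a fixed weak-$*$ compact set of densities which are comparable to $1$, have mean one on $B'$ and equal $1$ outside. For each density $k$ in this set, Lemma \ref{lem:moser}, applied to a smooth $L^1$-approximation, gives a bi-Lipschitz tame map $S$ of $B'$ with $\sup_B[S_\#k-1]_B<\delta_0$. The supremum is over the Whitney balls of $O$, and only those meeting $B'$ matter. For fixed $S$ this condition is weak-$*$ open in $k$, so finitely many maps $S$ suffice.

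Choose $S$ for $g_1$, apply Proposition \ref{prop:core} to $w_0=\id$ and $S_\#g_1$, and let $v_1$ be the resulting map composed with $S$. It is a tame map of $O$ with uniform $W^{1,r}$ bounds, and $v_1(B')\supset B_{0.99}$. The density $g'=v_{1\#}g$ satisfies $\varrho^b\lesssim g'\lesssim1$ and is bounded in $C^2(B_{0.99})$.

Next we flatten each half-shell $\{\pm x\cdot e>0,\ \varrho<\frac12\}$. Let $\xi=\xi(\theta)$ be the stereographic coordinate which maps the hemisphere onto the unit ball of $\R^{n-1}$. Fix a diffeomorphism $\alpha\mapsto\tilde\alpha$ of $[0,\frac\pi2]$ onto $[0,\pi]$ which is the identity on $[0,\frac\pi4]$. Writing $(1-|\xi|,\varrho)=r(\cos\alpha,\sin\alpha)$, define $d$ and a positive multiple $\xi'$ of $\xi$ by $(1-|\xi'|,d)=r(\cos\tilde\alpha,\sin\tilde\alpha)$. Finally set
\[\Gamma_\pm(x)=(y,t)=(\xi'-d\,e_1,\ \xi_1').\]
The chart $\Gamma_\pm$ is bi-Lipschitz, its image contains $D$, and $d\lesssim\varrho$. It maps $\{\varrho\leq0.01\}$ into $K$. It is smooth off the equator, with $|\D^2\Gamma_\pm|\lesssim1/r$. Outside $\mathcal W_e$ we have $\xi'=\xi$, so there \emph{$t$ is constant along radii}.

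Let $P_\pm=\Gamma_\pm^{-1}(D)$. Up to a null set, the rest of $\B$ lies in $B_{0.99}$. Choose a Lipschitz density $\bar g\approx1$, with uniform bounds, which equals $g'$ on $B_{0.99}$ and has the same integral as $g'$ on each of $P_\pm$. Proposition \ref{prop:model}, applied to $\Gamma_{\pm\#}g'$ and $\Gamma_{\pm\#}\bar g$, yields tame maps of $P_\pm$. Together they form a map $v_2$ with $v_{2\#}g'=\bar g$, whose radial derivative is bounded outside $\mathcal W_e$. Lemma \ref{lem:moser} gives a bi-Lipschitz $v_3$ with $\J v_3=\bar g$. We take $v=v_3\circ v_2\circ v_1$.
\end{proof}

\section{Solvability of the prescribed Jacobian equation}\label{sec:proof}

It remains to reduce $L^p$ data to bounded data. We treat concentration in the interior first, and then concentration at the boundary.

\subsection{Expanding the superlevel sets}

\begin{prop}\label{prop:expand}
Let $p>1$ and let $g\geq0$ be bounded. Let $\mu>0$ be a weight with $\int_\B\mu\leq A$. Suppose that $\fint_Bg^p\leq A$ and $\sup_B\mu\leq A\inf_B\mu$ for all Whitney balls $B$ of $\B$. There is a tame map $\phi$ of $\B$ with
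\[|\phi-\id|\leq\varrho/2,\qquad\J\phi\approx\max\{1,g\},\qquad\int_\B|\D\phi|^q\mu\lesssim_q1\quad\text{for all }q<np .\]
The constants, and moduli of continuity for $\phi^{\pm1}$, depend only on $n,p,A$ and, where indicated, $q$.
\end{prop}

\begin{proof}
Let $M_k=2^{k^3}$, $K_k=M_{k+1}/M_k$ and $\eta_k=K_k^{-\lceil np\rceil-1}$. We take $\phi=\phi_{k_0}\circ\phi_{k_0+1}\circ\cdots$, where $k_0$ is a large constant and $\phi_k=\id$ once $M_k\geq\sup g$. The maps are built by downward induction. Write $x_k=\phi_{k+1}\circ\phi_{k+2}\circ\cdots(x)$ and define $G_k$ by
\[G_k(x_k)=\min\big\{K_k,\max\{1,g(x)/M_k\}\big\}.\]
We will arrange that
\begin{equation}\label{eq:phik}
\J\phi_k=(1+O(2^{-a_0k}))\,G_k,\qquad|\phi_k-\id|\leq2^{-k}\varrho .
\end{equation}
This gives the first two assertions. Fix $k$, and write $K=K_k$, $\eta=\eta_k$ and $L=K^{1/n}$.

By \eqref{eq:phik} for the higher indices, the set $E=\{G_k>1\}$ has density $O(M_k^{-p})$ in all Whitney balls $B$ of $\B$. Hence the same holds in every ball $B(x,r)$ with $r\geq\varrho(x)/100$. Let $U=U_k$ be the open set where the centred maximal function of $1_E$ exceeds $\eta^{6n+2}$. Then $U\subset\B$ contains almost all of $E$, and
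\begin{equation}\label{eq:U}
|U\cap B|\lesssim\eta^{-6n-2}M_k^{-p}|B|,\qquad|E\cap B(x,\varrho_U(x))|\lesssim\eta^{6n+2}\varrho_U(x)^n .
\end{equation}
In particular $\varrho_U\leq4^{-k}\varrho$, and $\mu(U_k)\leq\nu_k:=C\eta_k^{-6n-2}M_k^{-p}$.

\step{Step 1: a zigzag.} Choose $\lambda\in[1,2]$ and $a\in[0,1]^n$. For each $j\in\Z$, take the cubes of the grid $\eta2^j(a+\Z^n)$ which lie in $\{\lambda2^j<\varrho_U<\lambda2^{j+1}\}$. In such a cube, with a corner as origin, put $\ell=\eta^42^j$ and
\[\tau(x)=x+L\chi(x)\big(z(x^2),\dots,z(x^n),0\big),\qquad z=\dist(\cdot,2\ell\Z).\]
Here $x^i$ are the coordinates of $x$, and $\chi$ is a cut-off equal to $1$ outside a collar of width $\eta^22^j$. Let $\tau=\id$ elsewhere. Then $|\D\tau|\lesssim L$. Also $\D\tau$ is unipotent up to an error $O(L\eta^2)$, so $\J\tau=1+O(K\eta^2)$ and $\tau$ is tame.

Subdivide each cube into cubes of side $\ell$, and let $P$ range over those on which $\chi=1$. On $P$ the map $\tau$ is affine and $(\D\tau)^{-1}$ has an entry $\pm L^{n-1}$. So there is a unit vector $e_P$ with
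\begin{equation}\label{eq:weak}
|\D(e_P\cdot\tau)|\leq L^{1-n}\qquad\text{on }P .
\end{equation}
Let $P^i$ be the set of points of $P$ at distance at least $i\eta\ell$ from $\partial P$, and let $N_k=U\setminus\bigcup_PP^3$, an open set. If $(\lambda,a)$ is chosen uniformly at random, any given point lies in $N_k$ with probability $O(\eta)$.

\step{Step 2: the map $\phi_k$.} We use Proposition \ref{prop:core} twice, with $w_0=\id$, $\delta=2^{-k}$ and $K$ in place of $A$. First take $O=N_k$, with datum $G_k$ outside $\bigcup P^2$ and $1$ on $\bigcup P^2$. This gives a map $u'$ with $u'(P^2)\subset P^1$. Then take $O=\tau(P)$ for each $P$, with $e_P$ as the $t$-direction, and with datum $G_k\circ(\tau\circ u')^{-1}$ on $\tau(u'(P^2))$ and $1$ elsewhere. These maps together form a map $u''$. In both cases, a Whitney ball of $O$ on which the datum is not $1$ has radius $\gtrsim\eta^6\varrho_U$. By \eqref{eq:U}, the mean deviation of the datum from $1$ on it is $O(K\eta^2)$, so the hypothesis holds.

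The map $\phi_k=u''\circ\tau\circ u'$ is a tame map of $U_k$ and satisfies \eqref{eq:phik}. By \eqref{eq:weak}, $|\D(u''\circ\tau)|\lesssim L+L^{1-n}|\partial_{e_P}u''|\circ\tau$ on $P$, and $KL^{1-n}=L$. Thus Proposition \ref{prop:core}(iii) gives a function $\Theta_k\geq1$ with
\begin{equation}\label{eq:Dphik}
|\D\phi_k|\leq K_k^{1/n}(1+K_k1_{N_k})\,\Theta_k,\qquad\|\Theta_k\|_{L^r(\mu)}\leq2^{C(r+k)}\quad\text{for all }r\geq1 .
\end{equation}
The same bound holds with $\mu=1$. So each $\phi_k^{\pm1}$ has a modulus of continuity depending only on $k,n,p,A$. With \eqref{eq:phik}, this gives the moduli for $\phi^{\pm1}$.

\step{Step 3: the choice of grids.} Let $S_j=U_j\setminus\bigcup_{i>j}U_i$, so that $\phi_i=\id$ on $S_j$ for $i>j$. Put
\[\Pi_k(x)=\prod_{i\geq k}\big(1+K_i1_{N_i}(x_i)\big),\qquad I_k=\sum_{j\geq k}\frac1{2^j\nu_j}\int_{S_j}\Pi_k^{np}\mu .\]
At every point, the mean of $(1+K_k1_{N_k})^{np}$ over $(\lambda,a)$ is at most $1+2^{-k}$. So at level $k$ we can choose $(\lambda,a)$ with $I_k\leq(1+2^{-k})(I_{k+1}+2^{-k})$. Then $I_{k_0}\lesssim1$.

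Given $q<np$, choose $r$ and $\e>0$ with $\frac q{np}+\frac qr+\e=1$. The maps $x\mapsto x_k$ have Jacobian $\gtrsim1$ and change $\mu$ by a bounded factor. So \eqref{eq:Dphik}, used with exponent $rj$, bounds the $L^r(\mu)$ norm of $\prod_{k\leq j}\Theta_k(x_k)$ by $2^{Crj^2}$. By the chain rule and H\"older's inequality,
\[\int_{S_j}|\D\phi|^q\mu\lesssim M_{j+1}^{q/n}\,2^{Cqrj^2}\,(2^j\nu_j)^{q/(np)}\,\nu_j^{\e}=M_j^{-p\e+o(1)} .\]
This is summable in $j$, and $\phi=\id$ outside $\bigcup S_j$.
\end{proof}

\subsection{Stretching the boundary layer}

Fix $a>0$ so small that $\lambda=1-a/2$ and $p_1=p/\lambda$ satisfy
\begin{equation}\label{eq:a}
p_1<np,\qquad(1-a)p_1>1+a(n-1).
\end{equation}
This is possible because $p>1$. Let $a'=a/(2\lambda)$. From now on, constants depend on $n,p,c$ and on an upper bound for $\|f\|_p$.

\begin{prop}\label{prop:Phi}
Let $\Omega=\B$ and let $f\in X_p$ be bounded. There are a tame map $\Phi$ of $\B$ and functions $H,G\geq1$ such that:
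\begin{enumerate}
\item $\int_\B H^pG^q\lesssim_q1$ for all $q<np$;
\item $\J\Phi\approx\max\{H,f\}$ and $H^{a'}\lesssim1/\varrho(\Phi)$;
\item $|\D\Phi|\lesssim HG$, and $|\D(\theta\circ\Phi)|\lesssim H^\lambda G$ where $|\Phi|\geq\frac12$;
\item $\Phi$ and $\Phi^{-1}$ have uniform moduli of continuity.
\end{enumerate}
\end{prop}

\begin{proof}
Consider boxes $T=\{|\theta-\theta_T|<r,\ d<\varrho<2d\}$, where $d\leq\frac14$ is a power of $2$ and $r\geq d$. Call $T$ \emph{heavy} if
\[\int_Tf^p\geq C_0\,(r/d)^{p_1}r^{n-1}d .\]
If $C_0$ is large, \eqref{eq:a} shows that heavy boxes have $r\leq d^a/4$. For each $d$, use Vitali's lemma to select disjoint heavy boxes such that every heavy box meets a selected one of at least half its radius. For a selected box put
\[r_T(\varrho)=r\min\{\varrho/d,(\varrho/d)^a\},\qquad\omega_T=r_T(\varrho)\Big(1+\frac{|\theta-\theta_T|}{r_T(\varrho)}\Big)^{-n},\]
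and define
\[\omega=\max\{\varrho,\ \sup\nolimits_T\omega_T\},\qquad H=(\omega/\varrho)^{1/\lambda},\qquad\beta=\varrho H .\]
By \eqref{eq:a}, $\int_\B(\omega_T/\varrho)^{p_1}\lesssim(r/d)^{p_1}r^{n-1}d$. Summing over the selected boxes gives $\int H^p\lesssim1$. Directly from the definitions,
\[|\nabla_\theta\omega|\lesssim1,\qquad a\leq\varrho\,\partial_\varrho\log\omega\lesssim1,\qquad a'\leq\varrho\,\partial_\varrho\log\beta\lesssim1,\qquad\varrho\leq\omega\leq\beta\leq\varrho^{a'},\]
and $\omega=\beta=\varrho$ for $\varrho\geq\frac14$. So the maps $\Phi_\omega\colon(\theta,\varrho)\mapsto(\theta,\omega)$ and $\Phi_\beta\colon(\theta,\varrho)\mapsto(\theta,\beta)$ are homeomorphisms of $\overline\B$, and they and their inverses have uniform moduli of continuity. They are tame because $H$ is bounded when $f$ is.

The same bounds show that $\log\varrho\circ\Phi_\omega^{-1}$ and $\log H\circ\Phi_\omega^{-1}$ have gradients $O(1/\varrho)$. In particular $\varrho$, $\omega$ and $H$ are each comparable to a constant on $\Phi_\omega^{-1}(B)$, for any Whitney ball $B$. Moreover
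\begin{equation}\label{eq:stretch}
|\D\Phi_\omega|\approx\J\Phi_\omega\approx H^\lambda,\qquad|\D(\Phi_\beta\circ\Phi_\omega^{-1})|\approx\J(\Phi_\beta\circ\Phi_\omega^{-1})\approx H^{1-\lambda}\circ\Phi_\omega^{-1}.
\end{equation}

We claim that $g=(f/H)\circ\Phi_\omega^{-1}$ satisfies $\fint_Bg^p\lesssim1$. This is clear unless $B$ is close to $\partial\B$. Let $\Phi_\omega(x)$ be the centre of $B$. The set $\Phi_\omega^{-1}(B)$ has measure comparable to $\omega(x)^{n-1}\varrho(x)$. It is covered by boundedly many boxes centred at $\theta(x)$, with $d\approx\varrho(x)$ and $r=C_1\omega(x)$. If one of them were heavy, the corresponding selected box $T$ would give $\omega_T(x)\gtrsim C_1\omega(x)$, which is impossible for large $C_1$. So the mean of $f^p$ over $\Phi_\omega^{-1}(B)$ is $O(H(x)^p)$, as claimed.

Apply Proposition \ref{prop:expand} to $g$ and $\mu=H^{p-\lambda}\circ\Phi_\omega^{-1}$, and set
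\[\Phi=\Phi_\beta\circ\Phi_\omega^{-1}\circ\phi\circ\Phi_\omega,\qquad G=1+|\D\phi|\circ\Phi_\omega .\]
Then $\theta\circ\Phi=\theta\circ\phi\circ\Phi_\omega$ and $\varrho(\Phi)\approx\beta\leq\varrho^{a'}\leq H^{-a'}$. All the assertions now follow from \eqref{eq:stretch}.
\end{proof}

\subsection{Proof of the Main Theorem}

\step{Step 1: a uniform estimate for bounded data.} Let $\Omega=\B$, let $f\in X_p$ be bounded, and take $\Phi$ from Proposition \ref{prop:Phi}. The density $g=\Phi_\#f$ has mean one, positive infimum, and satisfies $\varrho^{1/a'}\lesssim g\lesssim1$.

A point $x$ lies in $\mathcal W_e$ for a fraction $O(\varrho(x))$ of the unit vectors $e$. By (i) and (ii) of Proposition \ref{prop:Phi}, we can therefore choose $e$ so that
\[\int_{\Phi^{-1}(\mathcal W_e)}H^{p+a'}G^{p_1}\lesssim1 .\]
Let $\Theta=HG$ on $\Phi^{-1}(\mathcal W_e)$ and $\Theta=H^\lambda G$ elsewhere. Since $\lambda p_1=p$, we have $\|\Theta\|_{p_2}\lesssim1$ for $p_2=\min\{p_1,p+a'\}>p$.

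Take $v$ from Proposition \ref{prop:ball} and put $u=v\circ\Phi$. This is a tame map with $\J u=f$. Outside the wedge the radial derivative of $v$ is bounded, so its remaining derivatives multiply only $\D(\theta\circ\Phi)$. Thus, in all of $\B$,
\[|\D u|\lesssim HG+|\D v|(\Phi)\,\Theta .\]
Since $f\geq c$, for every $r<\infty$,
\[\int_\B|\D v|^r\circ\Phi\leq\frac1c\int_\B|\D v|^rg\lesssim_r1 .\]
H\"older's inequality gives $\|\D u\|_{L^p(\B)}\lesssim1$. As $H\leq1/\varrho$, it also gives uniform bounds for $\D u$ in $L^q_{\rm loc}(\B)$, for all $q<np$.

\step{Step 2: unbounded data.} For $f\in X_p$, let $f_j$ be $\min\{f,j\}$ divided by its mean. Then $f_j\in X_p$ and $f_j\to f$ in $L^p$. Let $u_j=v_j\circ\Phi_j$ be as in Step 1. Along a subsequence, $\Phi_j$ converges uniformly to a homeomorphism $\Phi$ of $\overline\B$. The maps $v_j$ are bounded in every $W^{1,r}_{\rm loc}(\B)$ and satisfy $|v_j-\id|\lesssim\varrho$. So we may assume that they converge uniformly to a map $v$, with $\J v\gtrsim\varrho^{1/a'}$.

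By \ref{F:open}, $v$ is open, discrete and sense-preserving in $\B$. In particular $v(\B)\subset\B$. If $v$ took some value twice, then by the stability of the local degree so would $v_j$ for large $j$. Hence $v$, and therefore $u=v\circ\Phi$, is a homeomorphism of $\overline\B$ which fixes $\partial\B$. By Step 1, $u_j\rightharpoonup u$ in $W^{1,p}(\B)$ and in $W^{1,q}_{\rm loc}(\B)$ for all $q<np$. Since $np>n$, the weak continuity of the Jacobian gives $\J u=f$, and the area formula gives \eqref{eq:cov}.

\step{Step 3: general domains.} Take a smooth triangulation of $\overline\Omega$ and cut each simplex into $n+1$ pieces, according to which barycentric coordinate is largest. Each piece is diffeomorphic to a cube. A cube is the image of $\overline\B$ under a bi-Lipschitz map with constant Jacobian \cite{GHKR}. So each piece has a bi-Lipschitz parametrisation by $\overline\B$ with Lipschitz Jacobian.

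Choose a smooth positive $\bar f$ on $\overline\Omega$ with the same integral as $f$ on every piece. By Step 2 and Lemma \ref{lem:moser}, each piece has a $W^{1,p}$ homeomorphism which fixes its boundary and pushes $f$ forward to $\bar f$. Glue these maps and compose with a smooth solution of \eqref{eq:jac} for $\bar f$, which exists by \cite{DM}. If $\overline\Omega$ is diffeomorphic to $\overline\B$, a single piece suffices and the interior regularity is preserved. \qed

\begin{remark}\label{rem:sharp}
The argument of \cite[\S4]{GKL} shows that the exponent $p$ is also optimal when $p<n$. On $\B$ take $f=c+C\varrho^{-1/p}/\log(e/\varrho)\in X_p$, and let $u\in W^{1,q}$ be as in the Main Theorem. The collar $\{\varrho<d\}$ has mass $m\gtrsim d^{1-1/p}/\log(e/d)$. Those of its radial segments whose images are shorter than $m/C_n$ are mapped into a collar of volume at most $m/2$. By \eqref{eq:cov}, at least half of the segments have longer images. Hence $\int|\D u|^q\gtrsim(m/d)^qd$, and letting $d\to0$ gives $q\leq p$.
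\end{remark}

\end{document}
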